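\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bK}{{\bf K}}

\begin{document}

\title{\bf Instability Bands and Stable Elliptic Waves for the
Wadati-Segur-Ablowitz Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Periodic travelling waves of the Wadati-Segur-Ablowitz equation are studied at
arbitrary amplitude, without the constraint that makes the profile real. Outside
an explicit set of codimension one, every wave whose speed satisfies
$v^2+\epsilon v>0$ has infinitely many instability bands. Their exponentially
small sizes are determined to leading order. Of the five families of regular
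Jacobian elliptic waves, exactly one contains spectrally stable waves, and its
stability threshold is found in the long wave limit.
\end{abstract}

\section{Introduction}

Wadati, Segur and Ablowitz \cite{WSA} proposed the equation
\begin{equation}
i\psi_x+\psi_{tt}+2\sigma|\psi|^2\psi-\epsilon\psi_{xt}=0,\qquad\sigma=\pm1,
\label{wsa}
\end{equation}
as a well-posed substitute for the unstable nonlinear Schr\"odinger equation.
The evolution variable is $t$, and we allow any $\epsilon>0$. Solitary waves
were given in \cite{WSA,KZ}. Teh, Koo and Lee \cite{TKL} embedded them in
periodic families
\begin{equation}
\psi=e^{i(Kx-\Omega t)}\phi(x-vt).
\label{ansatz}
\end{equation}
They imposed the constraint
\begin{equation}
1+2\Omega v+\epsilon(Kv+\Omega)=0,
\label{constraint}
\end{equation}
under which a real profile satisfies
\[
l\phi''+m\phi+2\sigma\phi^3=0,\qquad l=v^2+\epsilon v,\qquad
m=-(K+\Omega^2+\epsilon K\Omega).
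\]
We call the regular nonconstant periodic solutions of this kind
\emph{Jacobian waves}. Later papers, such as \cite{Peng,KSG}, added further
formulas. To our knowledge it has not been decided which of these waves are
stable.

The closest stability results concern the Klein-Gordon equation, to which
Eq.~(\ref{wsa}) is equivalent. Real periodic waves under real perturbations are
treated in \cite{JMMP,MM,phi4}. In particular, Marangell and Miller \cite{MM}
attach instabilities of a superluminal wave to the open gaps of a Hill equation.
For a cubic nonlinearity this is Lam\'e's equation, which has only finitely many
gaps; see also \cite{GKLS}. For complex fields, perturbations with the period of
the wave are studied in \cite{NP,Pal}, and plane waves are settled under
localized perturbations in \cite{BGR}. For water waves, infinitely many
instability bands were obtained by small amplitude analysis in \cite{BCMV}, and
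for generic waves of any amplitude in \cite{Stokes}, by an argument that does
not resolve their size.

Here we drop the constraint (\ref{constraint}), allow complex profiles, and
prove two results. The first is that every periodic wave with $l>0$ has
infinitely many instability bands, provided that one explicit number $\kappa$ is
not zero. Generically the $n$th band has half-width and peak growth rate
asymptotic to $4|\kappa|q^n/n$, where $q$ is the nome of the wave. The second is
that all Jacobian waves are unstable except in the $\sn$ family with $l<0$,
$\sigma=1$. That family does contain stable waves, and its threshold tends to
$\epsilon^2|m|=6/5$ as $k\to1$.

Section 2 describes the waves and their perturbations. Sections 3 and 4 prove
the two results, and Section 5 contains some remarks.

\section{The Elliptic Wave Solutions}

We begin with the substitution
\[
\psi=\epsilon^{-1}e^{i\hat X}u,\qquad \hat X=(2x+\epsilon t)/\epsilon^2,\qquad
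\hat T=t/\epsilon,
\]
which turns Eq.~(\ref{wsa}) into
\begin{equation}
u_{\hat T\hat T}-u_{\hat X\hat X}-u+2\sigma|u|^2u=0 .
\label{kg}
\end{equation}
The variable $x-vt$ is proportional to $\hat X-c\hat T$, where
$c=1+2v/\epsilon$ and $c^2-1=4l/\epsilon^2$. By a \emph{periodic wave} we mean a
solution (\ref{ansatz}) with $l\ne0$ and complex $\phi$, such that $|\phi|$ is
periodic and not constant. No relation between $K,\Omega,v$ is assumed.

Let $l>0$. Apply the Lorentz transformation $T=\beta(\hat T-\hat X/c)$,
$X=\beta(\hat X-\hat T/c)$, with $\beta=(1-c^{-2})^{-1/2}$. The wave becomes
\begin{gather}
u=e^{i\kappa X}f(T),\qquad f''+(\kappa^2-1)f+2\sigma|f|^2f=0,\label{fast}\\
|\kappa|=\frac{|\epsilon^2(Kv-\Omega)-\epsilon-2v|}{2\sqrt l}.\nonumber
\end{gather}
The energy of this equation and $J=\Im(\bar ff')$ are constant. Hence
$r=-\sigma|f|^2$ satisfies $r'^2=4(r-r_1)(r-r_2)(r-r_3)$, with
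$r_1+r_2+r_3=\kappa^2-1$ and $r_1r_2r_3=J^2$. Periodicity requires
$r_1<r_2<r_3$, and after a translation
\begin{equation}
r=r_1+(r_2-r_1)\sn^2(gT,k),\qquad g^2=r_3-r_1,\qquad k^2=(r_2-r_1)/g^2 .
\label{r}
\end{equation}
If $J\neq0$, then $f=|r|^{1/2}\exp(iJ\int dT/|r|)$. If $J=0$, then $f$ is real
up to a constant phase. These are the profiles familiar from the nonlinear
Schr\"odinger equation \cite{GH}, and we claim no novelty for them or for
(\ref{kg}). With $\bK,\bK'$ the complete elliptic integrals, put
\[
P=2\bK/g,\qquad d=\bK'/g,\qquad q=e^{-\pi\bK'/\bK}=e^{-2\pi d/P}.
\]
Then $f(T+P)=e^{i\Theta}f(T)$ for a real $\Theta$.

Let $l<0$. With $X=\beta(\hat X-c\hat T)$, $T=\beta(\hat T-c\hat X)$ and
$\beta=(1-c^2)^{-1/2}$, the wave becomes
\[
u=e^{-i\omega T}f(X),\qquad f''+(1+\omega^2)f-2\sigma|f|^2f=0 .
\]

The Jacobian waves are those with real $f$. For them $\epsilon^2m=\kappa^2-1$
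when $l>0$, and $\epsilon^2m=-1-\omega^2$ when $l<0$. Up to translation they form
five families, with $0<k<1$:
\[
\begin{array}{lrll}
 & \sigma & f & \epsilon^2m\\
l>0 & 1 & g\dn(gT) & -g^2(2-k^2)\\
l>0 & 1 & gk\cn(gT) & g^2(1-2k^2)\\
l>0 & -1 & gk\sn(gT) & g^2(1+k^2)\\
l<0 & -1 & gk\cn(gX) & -g^2(1-2k^2)\\
l<0 & 1 & gk\sn(gX) & -g^2(1+k^2)
\end{array}
\]

Now replace $\phi$ by $\phi+w$ and linearize in $(w,\bar w)$. The wave is
\emph{spectrally unstable} if there is a solution $e^{\lambda t}W(x-vt)$ with
$\Re\lambda>0$ and $W\ne0$ bounded. Otherwise it is \emph{spectrally stable}.

Cutting off $W$ shows that such a $\lambda$ is in the spectrum of the linearized
generator on $H^1\times L^2$. Shatah and Strauss \cite{SS} proved that $0$ is
Lyapunov unstable for $\dot w=Lw+F(w)$ whenever $L$ generates a strongly
continuous semigroup, $L$ has spectrum in $\Re\lambda>0$, and $F$ is continuous
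with $\|F(w)\|=O(\|w\|^2)$. So spectral instability implies nonlinear
instability under perturbations in $H^1\times L^2$.

For $l>0$ we write $u=e^{i\kappa X}(f+w)$ and $(w,\bar w)=e^{i\nu X}y(T)$. With
$\Sigma=\operatorname{diag}(1,-1)$ and $\tilde f=\bar f$, this gives
\begin{equation}
y''+(\Lambda^2+V)y=0,\qquad \Lambda=\nu+\kappa\Sigma,\qquad
V=-1+2\sigma\begin{pmatrix}2f\tilde f&f^2\\ \tilde f^2&2f\tilde f\end{pmatrix}.
\label{lin}
\end{equation}
For a Jacobian wave with $l<0$ we rescale $X,T,u$ by $g$, so that the profile is
$f_0=k\sn$ or $k\cn$. A perturbation of $f_0$ whose real and imaginary parts are
$e^{\lambda T}a(X)$ and $e^{\lambda T}b(X)$ satisfies
\begin{equation}
(L_++\lambda^2)a+2\varpi\lambda b=0,\qquad(L_-+\lambda^2)b-2\varpi\lambda a=0,
\label{slow}
\end{equation}
where $\varpi=\omega/g$ and
$L_\pm=-\partial^2-(1+\omega^2)/g^2+(4\pm2)\sigma f_0^2$. The next lemma carries
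these problems back to the time $t$.

\begin{lemma}
(a) Let $l>0$. If (\ref{lin}) has an exponentially growing solution for a real
$\nu=\nu_0$, then the wave is spectrally unstable, with
$\Im\lambda=c\nu_0/(\epsilon\beta)$.

(b) A Jacobian wave with $l<0$ is spectrally unstable if and only if
(\ref{slow}) has a nonzero bounded solution for some $\Re\lambda>0$.
\end{lemma}

\noindent{\bf Proof.}
Both systems have the form $y''=(z^2+O(1+|z|))y$, with $z=i\nu$ or $z=\lambda$.
Let $s_1\le\dots\le s_4$ be the real parts of the Floquet exponents. They are
continuous in $z$, and
\[
|\Re z|-C\le|s_j|\le|\Re z|+C .
\]
It is enough to check this for $|z|\ge1$. The upper bound is Gronwall's
inequality for $y\pm y'/z$. The lower bound holds because, for $|s|<|\Re z|$, the
inverse of $\partial^2-z^2$ in the supremum norm with exponential weight $s$ has
norm at most $[|z|(|\Re z|-|s|)]^{-1}$.

(a) Since $t=\epsilon\beta(T+X/c)$, a Floquet solution gives a mode of the
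required form when $\epsilon\beta\lambda=ic\nu$ and $s_j=-c\Im\nu>0$. Put
$\nu=\nu_0-i\tau/c$. Then $s_4-\tau$ is positive at $\tau=0$. It is negative for
large $\tau$ because $|c|>1$. So it vanishes at some $\tau>0$.

(b) Now $\hat T=\beta(T+cX)$, so instability means that
$s_j(\lambda)=c\Re\lambda$ for some $j$ and some $\Re\lambda>0$. By parity in
$X$, we have $s_{5-j}=-s_j$. If $s_3(\lambda_0)=0$ with $\Re\lambda_0>0$, then
$s_3-|c|\Re\lambda$ vanishes somewhere on $\lambda_0+[0,\infty)$, because $|c|<1$.

Conversely, suppose that $s_3>0$ throughout $\Re\lambda>0$. Then $-s_3$ is a
positive multiple of the logarithm of the spectral radius of the monodromy on
its stable subspace. That subspace is holomorphic in $\lambda$, so $-s_3$ is
subharmonic. The function $\Re\lambda-s_3$ is thus subharmonic, bounded above,
and nonpositive on the imaginary axis. The Phragm\'en-Lindel\"of principle gives
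$s_3\ge\Re\lambda>|c|\Re\lambda$, which excludes instability. \hfill$\Box$

\section{The Instability Bands}

Let $l>0$ and $S=e^{i\Theta\Sigma}$. Since $V(T+P)=SV(T)S^{-1}$, the map
$({\cal M}y)(T)=S^{-1}y(T+P)$ acts on the solutions of (\ref{lin}). Its
eigenvalues $\mu_1,\dots,\mu_4$ are the Floquet multipliers. For real $\nu$, the
total growth rate per unit of $T$ is
\[
\gamma(\nu)=\frac1P\sum_j\max(\log|\mu_j|,0).
\]

\begin{theorem}
Consider any periodic wave with $l>0$ and $\kappa\ne0$. Put
$\nu_n=|\kappa|+\pi n/P$ and $N=2|\kappa|P/\pi$. For each sufficiently small
fixed $\eta>0$, as $n\to\infty$,
\begin{equation}
\int_{\nu_n-\eta}^{\nu_n+\eta}\gamma(\nu)\,d\nu\sim8\pi\kappa^2\,\frac{q^{2n}}{n^2},
\label{area}
\end{equation}
with an extra factor $1+q^{2N}$ on the right if $N$ is an integer. Hence the
wave is spectrally and nonlinearly unstable, and its unstable spectrum is
unbounded.

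If none of $N$ and $(\kappa P\pm\Theta)/\pi$ is an integer, then for large $n$
the instability in $|\nu-\nu_n|\le\eta$ occupies a single interval
$|\nu-\nu_n^*|<h_n$, where $\nu_n^*-\nu_n\to0$. On this interval
\begin{equation}
\gamma(\nu)=(1+o(1))\sqrt{h_n^2-(\nu-\nu_n^*)^2},\qquad
h_n\sim4|\kappa|\,\frac{q^n}{n}.
\label{shape}
\end{equation}
\end{theorem}

The proof uses complex $T$ and complex $\nu$ with $|\nu-\nu_n|\le\eta$. All
estimates are uniform in this disc. The idea of reading exponentially small gaps
from complex singularities comes from the theory of Hill's equation \cite{Gri}.
The idea of integrating the growth rate over the parameter is in the spirit of
the Herman-Avila-Bochi formula \cite{AB}.

\medskip\noindent{\bf Step 1. The pole.}
Both $f$ and $\tilde f$ solve $y''=(2r+1-\kappa^2)y$. By (\ref{r}), the poles of
$r$ are at $jP+(2j'+1)id$ with $j,j'\in\mathbb Z$. In the variable $z=T-id$ the
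function $r=z^{-2}+O(1)$ is even. The exponents $-1$ and $2$ differ by an odd
integer, so no logarithm occurs. Thus $f$ and $\tilde f$ are meromorphic, with
$f=\alpha/z+O(z)$, $\tilde f=\tilde\alpha/z+O(z)$ and $\alpha\tilde\alpha=-\sigma$.
It follows that
\[
V=-\frac{6\Pi_++2\Pi_-}{z^2}+O(1),\qquad
\Pi_\pm=\frac12\left[I\mp\sigma\begin{pmatrix}0&\alpha^2\\ \tilde\alpha^2&0\end{pmatrix}\right].
\]
The $\Pi_\pm$ are complementary projections, and $\Sigma\Pi_+=\Pi_-\Sigma$. In
the variable $\zeta=\nu z$, on compact subsets of $\zeta\neq0$, Eq.~(\ref{lin})
reads
\begin{equation}
y_{\zeta\zeta}+y-\zeta^{-2}(6\Pi_++2\Pi_-)y
=-\left(\frac{2\kappa}{\nu}\Sigma+O(n^{-2})\right)y .
\label{inner}
\end{equation}
The limiting equation, with zero right side, has the single-valued matrix
solutions $H(\zeta)$ and $H(-\zeta)$, where
\[
H(\zeta)=e^{i\zeta}\left[\left(1+\frac{3i}\zeta-\frac3{\zeta^2}\right)\Pi_+
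+\left(1+\frac i\zeta\right)\Pi_-\right].
\]
We have $H\Sigma H=e^{2i\zeta}(1+4i\zeta^{-1}-6\zeta^{-2}-3i\zeta^{-3})\Sigma$.
The residue of the scalar factor is $4i-12i+6i=-2i$, so
\begin{equation}
\oint_{|\zeta|=1}H\Sigma H\,d\zeta=4\pi\Sigma .
\label{res}
\end{equation}

\medskip\noindent{\bf Step 2. An adapted basis.}
Let $T_1=2id$. Suppose that a $2\times2$ matrix solution $U$ satisfies
\begin{equation}
U=e^{i\Lambda T}(F+O(\rho)),\qquad U'=i\nu e^{i\Lambda T}(F+O(\rho))
\label{wkb}
\end{equation}
at $T_1$, with $\rho=1/n$ and $F$ bounded. Take a path of bounded length from
$T_1$ on which $\Im T$ does not increase. Then (\ref{wkb}) holds along the path
with $\rho=n^{-1}(1+\int\|V\|\,|dT|)$, as long as this quantity is bounded.
Indeed, the Volterra equation for $e^{-i\nu T}U$ has the kernel
\[
e^{-i\nu(T-T')}\Lambda^{-1}\sin(\Lambda(T-T'))\,V(T')=O(\|V(T')\|/n),
\]
because $\Im(T-T')\le0$, and Gronwall's inequality applies.

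Let $Y_\pm$ be the matrix solutions with the Cauchy data of $e^{\pm i\Lambda T}$
at $\pm T_1$, continued to the real axis through the strip $0<\Re T<P$. By
(\ref{wkb}) and its mirror image, they agree with $e^{\pm i\Lambda T}$ to order
$1/n$ on bounded real intervals, and so do their derivatives divided by $\nu$.
Their columns form a basis, holomorphic in $\nu$, in which
\[
{\cal M}=M=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad
A=A_0+O(1/n),\qquad D=D_0+O(1/n).
\]
Here $A_0=S^{-1}e^{i\Lambda P}$ and $D_0=S^{-1}e^{-i\Lambda P}$.

Put $y^\sharp(T;\nu)=y(\bar T;\bar\nu)^*$. Since $V(\bar T)^*=V(T)$, this solves
the row equation $Z''+Z(\Lambda^2+V)=0$. The Wronskian $W[Z,Y]=ZY'-Z'Y$ is
constant in $T$. From now on $Z=Y_-^\sharp$. It has the data of $e^{i\Lambda T}$
at $T_1$, so
\[
W[Z,Y_+]=0\ \mbox{ exactly},\qquad W[Z,Y_-]=-2i\nu(I+O(1/n)).
\]
The form $W[y_1^\sharp,y_2]/(2i\nu)$ therefore has a block diagonal matrix
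${\cal G}=\operatorname{diag}(G_+,-G_-)$, with $G_\pm=I+O(1/n)$. The form is
invariant under $\cal M$, that is,
\begin{equation}
M(\bar\nu)^*\,{\cal G}\,M(\nu)={\cal G}.
\label{sym}
\end{equation}
In particular, the multipliers at $\bar\nu$ are the numbers $1/\bar\mu_j(\nu)$.

\medskip\noindent{\bf Step 3. The off-diagonal blocks.}
Let $\delta_n=q^n/n$ and $R=4\pi\kappa\nu^{-1}\Sigma e^{-2d\Lambda}$, so that
$R=O(\delta_n)$. We claim that
\begin{equation}
C=-iRA_0+o(\delta_n),\qquad B=iRD_0+o(\delta_n).
\label{BC}
\end{equation}
Continue $Y_+$ along the line $\Im T=2d$, and put $U(T)=S^{-1}Y_+(T+P)$ near
$T_1$. This solution satisfies (\ref{wkb}) with $F=A_0$. Let $U^{\rm r}$ and
$U^{\rm l}$ be its continuations to the real axis that pass just to the right
and just to the left of the pole $id$. Then ${\cal M}Y_+=U^{\rm l}$, and so
\begin{equation}
W[Z,Y_-]\,C=W[Z,U^{\rm r}]+W[Z,U^{\rm l}-U^{\rm r}].
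\label{split}
\end{equation}
The solution $Z$ also passes to the right of the pole. The first term may
therefore be evaluated at $T_1$, where it is $O(nq^{2n})$.

For the second term, apply (\ref{wkb}) on a path that descends to $\zeta=iL$,
with $L\ge1$ fixed. On this path $\rho=O(1/L+1/n)$. Hence $e^{d\nu}U$ and its
$\zeta$-derivative are bounded at $\zeta=i$. Take a subsequence on which $A_0$
and these data converge. The limit solves the limiting form of (\ref{inner}), and
at $\zeta=iL$ it equals $e^{i\zeta}(e^{-d\kappa\Sigma}A_0+O(1/L))$. Letting
$L\to\infty$ excludes $H(-\zeta)$ and fixes the coefficient of $H(\zeta)$. The
same argument applies to the transpose of $Z$. Thus, on both halves of the circle
$|\zeta|=1$ and together with the $\zeta$-derivatives,
\[
U=H(\zeta)e^{-d\Lambda}A_0+o(q^{n/2}),\qquad
Z=e^{-d\Lambda}H(\zeta)+o(q^{n/2}).
\]

The limiting equation has trivial monodromy, and (\ref{inner}) differs from it by
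$O(1/n)$. Hence $U^{\rm l}-U^{\rm r}$ and its $\zeta$-derivative are
$O(q^{n/2}/n)$ at $\zeta=-i$. We may therefore replace $Z$ by $e^{-d\Lambda}H$ in
the last term of (\ref{split}), at a cost $o(q^n)$. By (\ref{inner}),
\[
\frac d{d\zeta}\left(HU_\zeta-H_\zeta U\right)
=-H\left(\frac{2\kappa}\nu\Sigma+O(n^{-2})\right)U .
\]
Integrate once counterclockwise from $\zeta=-i$. This path leads from $U^{\rm r}$
to $U^{\rm l}$. Using (\ref{res}) and $\partial_T=\nu\partial_\zeta$, we get
\[
W[Z,U^{\rm l}-U^{\rm r}]=-8\pi\kappa\,\Sigma e^{-2d\Lambda}A_0+o(q^n).
\]
With (\ref{split}) this gives the formula for $C$. The upper right block of
(\ref{sym}) is $A(\bar\nu)^*G_+B=C(\bar\nu)^*G_-D$, which gives the formula for
$B$.

\medskip\noindent{\bf Step 4. The integral of the growth rate.}
As functions of $\nu-\nu_n$, the matrices $A_0$ and $D_0$ depend on $n$ only
through the common sign $(-1)^n$. Fix $\eta$ so small that they have no common
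eigenvalue for $0<|\nu-\nu_n|\le\eta$. On the circle $|\nu-\nu_n|=\eta$, the map
$Q\mapsto QA-DQ$ then has a uniformly bounded inverse. By contraction, the
equation $C+DQ=Q(A+BQ)$ has a solution
\[
Q=-iRA_0(A_0-D_0)^{-1}+o(\delta_n).
\]
The graph of $Q$ is invariant under $M$. Hence $\det(A+BQ)$ is the product of the
two multipliers near the eigenvalues of $A_0$. A continuous logarithm of this
product on the circle is
\begin{equation}
\begin{split}
\Phi&=\log\det A+\log\det(I+A^{-1}BQ)\\
&=\log\det A+\operatorname{tr}\left[R^2(e^{2i\Lambda P}-1)^{-1}\right]+o(\delta_n^2).
\end{split}
\label{Phi}
\end{equation}
The first term is holomorphic in the disc. By (\ref{sym}),
$\Phi(\bar\nu)+\overline{\Phi(\nu)}$ takes values in $2\pi i\mathbb Z$. It is
continuous, and it is real at real $\nu$, so it vanishes.

If $\Im\nu\ne0$, no multiplier has modulus one. Otherwise, multiplying
(\ref{lin}) by $y^*$ and integrating over a period would give
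\[
\Im\nu\int_0^Py^*(\Re\nu+\kappa\Sigma)y\,dT=0,
\]
which is impossible for $\Re\nu>|\kappa|$. At $\nu_n+i\eta$ the two multipliers
near the eigenvalues of $A_0$ are inside the unit circle, and the other two are
outside. So exactly two are inside throughout the open upper half disc.

Their product $\Delta$ is holomorphic and nonzero there, and it equals $e^\Phi$
on the upper arc. It is an eigenvalue of $M\wedge M$, so it extends continuously
to the diameter, where $|\Delta|=e^{-P\gamma}$. Cauchy's theorem and the symmetry
of $\Phi$ now give
\[
\oint\Phi\,d\nu=2\Re\int_{\rm upper\ arc}\log\Delta\,d\nu
=2P\int_{\nu_n-\eta}^{\nu_n+\eta}\gamma\,d\nu .
\]

We evaluate the left side from (\ref{Phi}). The diagonal entry of $\Lambda$ equal
to $\nu-|\kappa|$ produces a pole at $\nu_n$, which contributes
\[
\frac\pi P\left(\frac{4\pi\kappa q^n}{\nu_n}\right)^2\sim16\pi P\kappa^2\delta_n^2 .
\]
The entry $\nu+|\kappa|$ produces a pole in the disc only if $N$ is an integer,
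and it then contributes $q^{2N}$ times as much. This proves (\ref{area}). The
instability statements follow from Lemma 1(a).

\medskip\noindent{\bf Step 5. The shape of a band.}
Under the additional hypothesis, exactly two of the four eigenvalues of $A_0$ and
$D_0$ coincide at $\nu_n$. For small $\eta$ the other two multipliers stay simple
and isolated, so by (\ref{sym}) they have modulus one for real $\nu$.

Let $\mu_1,\mu_2$ be the colliding pair. The function
$\Psi=[\log(\mu_1/\mu_2)]^2$ is holomorphic in the disc, and
$\Psi=-4P^2(\nu-\nu_n)^2+o(1)$. By Rouch\'e's theorem and the maximum principle,
\[
\Psi=-4P^2(1+o(1))(\nu-\nu^-)(\nu-\nu^+),\qquad\nu^\pm-\nu_n\to0 .
\]
For real $\nu$ there are two possibilities. Either $|\mu_1|=|\mu_2|=1$ and
$\Psi\le0$, or $\mu_2=1/\bar\mu_1$ and $\Psi=4P^2\gamma^2$. As (\ref{area}) is
positive, the zeros $\nu^\pm$ are real and distinct. This gives the first formula
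in (\ref{shape}). The area under that curve is $(1+o(1))\pi h_n^2/2$, and
comparison with (\ref{area}) gives $h_n$. \hfill$\Box$

\section{The Stability of the Jacobian Elliptic Waves}

\begin{theorem}
Every wave in the first four families of Section 2 is spectrally and nonlinearly
unstable. For the fifth family put $\delta=(1-k^2)\bK$, which tends to zero as
$k\to1$. There are absolute constants $k_0<1$ and $C_0$ such that, for
$k_0<k<1$, the wave is
\[
\mbox{spectrally stable if }\ \epsilon^2|m|>\tfrac65+C_0\delta,\qquad
\mbox{unstable if }\ \epsilon^2|m|<\tfrac65-C_0\delta .
\]
\end{theorem}

We use the classical Lam\'e spectra \cite{MW}. The operator
$-\partial^2+2k^2\sn^2$ has spectrum $[k^2,1]\cup[1+k^2,\infty)$. The operator
$-\partial^2+6k^2\sn^2$ has spectrum
\[
[E_-,1+k^2]\cup[1+4k^2,4+k^2]\cup[E_+,\infty),\qquad
E_\pm=2+2k^2\pm2\sqrt{1-k^2+k^4}.
\]
The numbers $E_\pm$ are its first two eigenvalues on even $2\bK$-periodic
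functions.

\medskip\noindent{\bf The families with $l>0$.}
Theorem 1 applies unless $\kappa=0$. If $\kappa=0$, then $\epsilon^2m=-1$, so only
the $\dn$ and $\cn$ waves occur. After scaling, the sum of the two components in
(\ref{lin}) solves
\[
-y''+6k^2\sn^2y=(E_*+\nu^2/g^2)y,
\]
with $E_*=4+k^2$ or $1+4k^2$ respectively. For suitable real $\nu$ the eigenvalue
lies in the gap $(4+k^2,E_+)$, and Lemma 1(a) applies. This case is the known
real instability \cite{JMMP,GKLS}.

\medskip\noindent{\bf The $\cn$ family with $l<0$.}
Put $\mu=1-2k^2$. Then $\varpi^2<\mu$ and $L_+\le L_-\le-\partial^2-\mu$. We work
with even $2\bK$-periodic functions. The second eigenvalue of $L_+$ is
$\mu+2\sqrt{1-k^2+k^4}\ge3\mu$.

With $\lambda=iz$, Eq.~(\ref{slow}) reads $({\cal L}+2\varpi zI_1-z^2)y=0$. Here
${\cal L}=\operatorname{diag}(L_+,L_-)$, and $I_1$ is a Hermitian matrix of norm
one. Let $z$ be real with $|z|\le|\varpi|$. On the two-dimensional space of
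constants, the quadratic form of this operator is at most $\varpi^2-\mu<0$. If
both components are orthogonal to the ground state of $L_+$, it is at least
$3\mu-3\varpi^2>0$. So the operator is invertible and has exactly two negative
eigenvalues.

A nonreal eigenvalue $z$, with $\|y\|=1$, satisfies
$\Re z=\varpi\langle I_1y,y\rangle$ and $|z|^2=-\langle{\cal L}y,y\rangle$. Thus
it is bounded and has $|\Re z|\le|\varpi|$. As $\varpi$ moves from $0$ to its
actual value, no such eigenvalue can reach or leave the real axis. There are two
with $\Re\lambda>0$ at $\varpi=0$, and hence two at the actual value. Lemma 1(b)
applies.

\medskip\noindent{\bf The $\sn$ family with $l<0$.}
Here $f_0=k\sn$ and
\begin{equation}
3\varpi^2-1=5-\frac6{\epsilon^2|m|}+O(1-k^2),\qquad\varpi^2<2 .
\label{varpi}
\end{equation}
We work on $(-\bK,\bK)$ with the Floquet condition
$y(X+2\bK)=-e^{2i\bK p}y(X)$, where $0<|p|\le\pi/2\bK\le1$. Unstable eigenvalues
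at $p=0$ would persist for small $p$, so that value can be omitted. Below, $k$ is
close to one and $C$ denotes absolute constants. We need two facts.

(i) $L_+$ has one negative eigenvalue, which tends to zero uniformly in $p$ as
$k\to1$. Its other eigenvalues are at least $3k^2$.

(ii) $L_-$ has one eigenvalue in $[-1,-k^2]$. Its other eigenvalues are at least
$p^2$.

\noindent These follow from the band structure, except for the last bound. For
that, the quasi-momentum of $L_-$, measured from the edge $E=0$, satisfies
\[
\frac{dp}{dE}=\frac{E+k^2\langle\sn^2\rangle}{2\sqrt{E(E+k^2)(E+1)}}
\le\frac1{2\sqrt E}\qquad(E>0).
\]
The numerator is the mean of $E+k^2\sn^2$, which is the product of the two Bloch
solutions.

Put $E=-\lambda^2$ and $b=-\lambda b_1$. Eq.~(\ref{slow}) becomes
\begin{equation}
L_+a+2\varpi Eb_1=Ea,\qquad 2\varpi a+L_-b_1=Eb_1 .
\label{E}
\end{equation}
Eliminating $b_1$ gives $G(E)a=0$, where
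\[
G(E)=L_+-E-4\varpi^2E(L_--E)^{-1}.
\]

\begin{lemma}
There is an absolute constant $C_1$ such that, for either choice of sign,
$\pm(3\varpi^2-1)>C_1\delta$ implies that $G(\pm\delta p^2)$ is positive definite
for every $p\neq0$.
\end{lemma}

\noindent{\bf Proof.}
Let $\chi=f_0'/\|f_0'\|$. It solves $L_+\chi=0$ on the interval and vanishes at
$\pm\bK$, so it belongs to the form domain for every $p$. Integration by parts
gives, in the sense of forms,
\begin{equation}
\langle L_+\chi,\chi\rangle=0,\qquad
|\langle L_+\chi,a\rangle|=|\chi'(\bK)|\,|a(\bK)+a(-\bK)|\le C\delta|p|\,\|a\|_{H^1},
\label{Lp}
\end{equation}
because $f_0''(\bK)=-k(1-k^2)$. By (i) and the first identity, $\chi$ is within
$o(1)$ of the ground state of $L_+$. For $a\perp\chi$ we therefore have
$\langle L_+a,a\rangle\ge2\|a\|^2$. Since also $L_+\ge-\partial^2-2$,
\begin{equation}
\langle L_+a,a\rangle\ge\tfrac13\|a\|_{H^1}^2\qquad(a\perp\chi).
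\label{coer}
\end{equation}

Next consider the even function
\[
b_0=-\frac k2\left(\cn\dn+\sn\int_0^X\dn^2\right).
\]
Differentiation shows that $L_-b_0=f_0'$ and $b_0'(\pm\bK)=0$. The function $\sn$
solves $L_-\sn=0$ and also has zero derivative at $\pm\bK$. Since $p\ne0$, adding
a suitable multiple of $\sn$ to $b_0$ achieves the Floquet condition. This
multiple is orthogonal to $f_0'$. One integration by parts gives
$\langle b_0,f_0'\rangle=-(\frac12+\frac14)\|f_0'\|^2$. Thus, for all $p\neq0$,
\begin{equation}
\langle L_-^{-1}\chi,\chi\rangle=-\tfrac34 .
\label{key}
\end{equation}

Let $E_0=\pm\delta p^2$, ${\cal R}=(L_--E_0)^{-1}$ and ${\cal N}=L_-^{-1}+3$. By
(ii), as functions of $L_-$,
\[
1\le{\cal N}\le4p^{-2},\qquad|{\cal R}|\le C{\cal N},\qquad
|{\cal R}-L_-^{-1}|\le C\delta{\cal N}.
\]
By (\ref{key}), $\langle{\cal N}\chi,\chi\rangle=9/4$. The Cauchy-Schwarz
inequality then yields
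\[
\langle{\cal R}\chi,\chi\rangle=-\tfrac34+O(\delta),\quad
|\langle{\cal R}\chi,a\rangle|\le\frac{C\|a\|}{|p|},\quad
|\langle{\cal R}a,a\rangle|\le\frac{C\|a\|^2}{p^2}.
\]
Combine these with (\ref{Lp}) and (\ref{coer}). For $a\perp\chi$ and
$\tau\in\mathbb C$, the form of $G(E_0)$ at $\tau\chi+a$ is at least
\[
\left[E_0(3\varpi^2-1)-C\delta^2p^2\right]|\tau|^2
-C\delta|p|\,|\tau|\,\|a\|_{H^1}+\left(\tfrac13-C\delta\right)\|a\|_{H^1}^2 .
\]
This is positive definite if $C_1$ is large enough. \hfill$\Box$

\medskip
Suppose first that $3\varpi^2-1<-C_1\delta$. Then $G(-\delta p^2)>0$, while
$G(0)=L_+$ has a negative eigenvalue. So $G(E)$ is singular for some $E<0$, which
gives a real $\lambda>0$.

Suppose next that $3\varpi^2-1>C_1\delta$, and let $E_0=\delta p^2$. We use an
indefinite inner product, as is customary in eigenvalue counting \cite{CP}. On
pairs $U=(a,b_1)$ define the Hermitian forms
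\[
{\cal B}[U]=\|a\|^2+\langle L_-b_1,b_1\rangle,\qquad
{\cal A}[U]=\langle L_+a,a\rangle+\|2\varpi a+L_-b_1\|^2 .
\]
A solution $U$ of (\ref{E}) satisfies ${\cal A}[U,\cdot]=E\,{\cal B}[U,\cdot]$. By
(ii), $\cal B$ has exactly one negative square, and $L_-(L_--E_0)>0$. Minimizing
${\cal A}-E_0{\cal B}$ over $b_1$ leaves $\langle G(E_0)a,a\rangle$. Hence
${\cal A}-E_0{\cal B}$ is positive definite. For a nonzero solution of (\ref{E})
this gives $(E-E_0){\cal B}[U]>0$, so $E$ is real.

Assume that $E<0$. Then ${\cal B}[U]<0$ and ${\cal A}[U]>0$. On the
$\cal B$-orthogonal complement of $U$, which is also $\cal A$-orthogonal to $U$,
we have ${\cal A}\ge E_0{\cal B}\ge0$. Thus ${\cal A}\ge0$ everywhere. But
$\cal A$ is negative when $a$ is the ground state of $L_+$ and
$b_1=-2\varpi L_-^{-1}a$. This contradiction shows that $E\ge0$, so $\lambda$ is
purely imaginary.

Lemma 1(b) and (\ref{varpi}) now complete the proof of Theorem 2.
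\hfill$\Box$

\section{Remarks}

\noindent 1) The state $u=0$ of Eq.~(\ref{kg}) is unstable, so instability of
small waves is to be expected. Theorem 1 needs no smallness. For $\sigma=1$ and
$0<\kappa^2<1/3$, the plane wave with constant $f$ in (\ref{fast}) is orbitally
stable in the sense of \cite{BGR}. Yet every periodic wave (\ref{fast}) near it
has infinitely many instability bands.

\medskip\noindent 2) For the Jacobian waves with $l>0$ we have
$|\kappa|=\sqrt{1+\epsilon^2m}$, so (\ref{area}) and (\ref{shape}) are explicit in
the parameters of \cite{TKL}. Step 3 shows that the bands are opened by the
branching of the solutions of (\ref{lin}) at the poles of the wave. This is a
dynamical counterpart of the failure of the Painlev\'e property reported in
\cite{WSA}. For scalar elliptic potentials, the relation between single-valued
solutions and finitely many gaps is due to Gesztesy and Weikard \cite{GW}.

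\medskip\noindent 3) The threshold $\epsilon^2|m|=6/5$ corresponds to
$\omega^2=1/5$. It is an analogue, for trains of kinks, of the dark soliton
criterion of Barashenkov \cite{Bar}. At $\omega=0$ the wave is real, and its
instability is known \cite{JMMP,Pal}. Theorem 2 shows that a sufficiently fast
rotation of the phase makes a long wave spectrally stable for all Floquet
exponents.

\medskip\noindent 4) We have not treated profiles with $J\ne0$ when $\kappa=0$,
or nonreal profiles when $l<0$. We have also not found the threshold of the fifth
family for $k$ away from one, and the stability proved for that family is
spectral only.

\end{document}
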